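# Unequal crossover of tandem repeats: global stability and a diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unequal crossover model of Shpak and Atteson, two arrays of repeats align, with a penalty factor $q$ for each overhanging repeat, and exchange their ends. We prove their conjecture that, for every $q\in(0,1]$, the copy number distribution converges to an equilibrium $\pi_m$ that depends only on its mean $m$. A finite mean is necessary and sufficient. The convergence is exponentially fast in Wasserstein distance if and only if some moment of order larger than one is finite. We then treat a Moran population of size $N$, with copy number distribution $X^N$ and mean $Z^N$. On the time scale of genetic drift, $(Z^N,X^N)$ converges to $(Z,\pi_Z)$, where $Z$ is a driftless diffusion with infinitesimal variance $\operatorname{Var}(\pi_Z)$. In the limit the repeats are lost after a finite time, whose expectation is finite only for $q=1$.

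**Keywords:** unequal crossover; copy number; slow-fast system; Moran model; monotone coupling.

## 1 Introduction and main results

This paper has a biological and a mathematical starting point. The biological one is unequal crossover, which changes the length of tandem arrays such as satellite DNA and multigene families. Shpak and Atteson [SA02] conjectured that in their model of this mechanism a population forgets everything about its initial state except the mean copy number. The mathematical one, for our diffusion limit, is an idea of Pfaffelhuber and Wakolbinger [PW22]. If each genetic element is inherited with probability $\frac12$, then repeated halving along the pedigree leaves only the mean in the memory of the system, and this mean becomes the slow variable of a diffusion limit. We show that their slow-fast scheme still works when the elements are strongly dependent and the equilibria are unknown.

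Fix $q\in(0,1]$. An array has type $k\in\mathbb N_0$ if it consists of $k$ repeats. A crossover between types $k$ and $l$ produces types $i$ and $j=k+l-i$ with probability

$$
T_{k,l}(i)=c_{k,l}\,\big(1+\min\{k,l,i,j\}\big)\,q^{(\min\{k,l\}-\min\{i,j\})^+},\qquad 0\le i\le k+l,
\tag{1.1}
$$

where $c_{k,l}$ is the normalizing constant. Let $\mathcal P$ be the set of probability measures on $\mathbb N_0$, and write $\rho(p)=\sum_k kp_k$. For $p\in\mathcal P$ and a crossover probability $\gamma\in(0,1]$, put

$$
R(p)=\sum_{k,l}p_kp_l\,T_{k,l},\qquad R_\gamma(p)=(1-\gamma)p+\gamma R(p).
$$

An infinite population evolves, in discrete or in continuous time, by

$$
p(t+1)=R_\gamma(p(t))\qquad\text{or}\qquad \frac{d}{dt}p(t)=R(p(t))-p(t).
\tag{1.2}
$$

We measure distances by

$$
W(p,p')=\sum_{k\ge0}|\bar p(k)-\bar p'(k)|,\qquad\text{where}\quad \bar p(k)=\sum_{i>k}p_i .
$$

This is the Wasserstein distance of order one, and $\sum_k|p_k-p_k'|\le 2W(p,p')$.

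**Theorem 1.** *Let $q\in(0,1]$, and let $p(t)$ solve either equation in (1.2) with $p(0)=p\in\mathcal P$.*

*(a) For each $m\in[0,\infty)$, the map $R$ has exactly one fixed point $\pi_m$ with mean $m$. Its variance $\sigma^2(m)$ is finite.*

*(b) If $\rho(p)=m<\infty$, then $W(p(t),\pi_m)\to0$ as $t\to\infty$.*

*(c) The convergence in (b) is exponentially fast if and only if $\sum_k k^{1+\alpha}p_k<\infty$ for some $\alpha>0$.*

*(d) If $\rho(p)=\infty$, then $p_k(t)\to0$ for every $k$. In particular, $R$ has no further fixed points in $\mathcal P$.*

Now consider $N$ arrays, with reproduction events at total rate $N^2/2$. At each event we choose three arrays independently and uniformly. With probability $\gamma_N\in(0,1]$ the first is replaced by a crossover product of the other two, drawn from (1.1). Otherwise it is replaced by a copy of the second. The empirical distribution $X^N$ of the types thus jumps

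$$
\text{from } x \text{ to } x+(\delta_i-\delta_n)/N\quad\text{at rate}\quad \tfrac{N^2}{2}\,x_n\,R_{\gamma_N}(x)_i .
\tag{1.3}
$$

Let $Z^N_t=\rho(X_t^N)$, and let $\tau_N=\inf\{t:Z^N_t=0\}$ be the time at which all repeats are lost. The limit of $Z^N$ will be the solution of

$$
dZ_t=\sigma(Z_t)\,dB_t,\qquad Z_0=z,
\tag{1.4}
$$

where $B$ is a Brownian motion. We write $\tau=\inf\{t:Z_t=0\}$.

**Theorem 2.** *Let $q\in(0,1]$ and $N\gamma_N\to\infty$. Suppose that the initial states are deterministic and that $W(X_0^N,p)\to0$ for some $p\in\mathcal P$ with $\rho(p)=z\in(0,\infty)$.*

*(a) Equation (1.4) has a pathwise unique solution, and $Z^N\Rightarrow Z$ in the Skorokhod topology.*

*(b) For all $0<\varepsilon<t_0<\infty$,*
$$\sup_{\varepsilon\le t\le t_0}W\big(X_t^N,\pi_{Z_t^N}\big)\to0\quad\text{in probability}.$$

*(c) We have $\tau_N\Rightarrow\tau$, and $\tau<\infty$ almost surely. If $q=1$, then*
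$$\mathbb E[\tau]=4\log(1+z/2)+2z\log(1+2/z).$$
*If $q<1$, then $\mathbb P(\tau>t)\ge ct^{-1/2}$ for some $c>0$ and all $t\ge1$, so that $\mathbb E[\tau]=\infty$.*

Parts (a) and (b) of Theorem 1 settle the conjecture of Shpak and Atteson. Theorem 2 says that a large finite population stays close to the curve $(\pi_m)_{m\ge0}$ and diffuses along it until it reaches $\pi_0=\delta_0$. The proofs are in Sections 3 and 4.

## 2 Perspectives and background

**Remark 2.1 (Following one extra repeat).** In [PW22] the offspring of types $k$ and $l$ is binomial with parameters $k+l$ and $\frac12$. Over $n$ generations the ancestry of an individual is a binary tree, and an element at one of the $2^n$ leaves reaches the root with probability $2^{-n}$. The root therefore sees only the mean of the initial distribution, and its type is nearly Poisson.

Under (1.1) the repeats are not inherited independently. The halving nevertheless survives at the level of differences. Give one parent an extra repeat. By Proposition 3.2 below, the offspring becomes stochastically larger. By the symmetry between $i$ and $j$, it gains at most one repeat in the quantile coupling. Its mean increases by $\frac12$. So the extra repeat is inherited with probability exactly $\frac12$, whatever the types of the parents.

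This probability compensates for the two parental roles that an array can play. As a result, the length of the array that carries the extra repeat evolves as a Markov chain. Two populations with the same mean differ by equal amounts of surplus and missing repeats. These cancel once the chain has forgotten its starting point.

**Remark 2.2 (Slow and fast variables).** The plan for Theorem 2 comes from [PW22]. The fast part of the generator conserves the mean and pushes the population to a one-parameter family of distributions. On this family, the quadratic variation of the mean is a function of the mean. General results of this kind are due to Katzenberger [Ka91] and Kurtz [Ku92], and the finite systems scheme of Cox and Greven [CG90] is a close relative.

In [PW22] the family is identified through generating functions and occupation measures. For $q<1$ we know no formula for $\pi_m$ or $\sigma^2$. The chain of Remark 2.1 takes the place of such formulas: it yields both the attraction to the curve of equilibria and the regularity of $\sigma^2$.

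**Remark 2.3 (Moment assumptions).** By Theorem 1(d), the assumption of a finite mean cannot be weakened. In both theorems we first work with higher moments and then remove them by monotonicity. The hypothesis of Theorem 2 holds almost surely if the initial types are sampled independently from $p$.

**Remark 2.4 (Tandem arrays).** In (1.1), the exponent of $q$ counts the repeats by which the shorter array overhangs the longer one. The factor $1+\min\{k,l,i,j\}$ counts the crossover points available in the given alignment. The case $q=1$ is called random unequal crossover. The limiting case $q=0$, where overhangs are forbidden, is called internal unequal crossover.

Population models of this mechanism go back at least to Krüger and Vogel [KV75]. The loss of arrays through crossover and genetic drift was studied by Charlesworth, Langley and Stephan [CLS86] and by Walsh [Wa87]. In Theorem 2, one unit of time corresponds to $N/2$ generations. Part (c) shows that any penalty on overhangs gives the limiting persistence time an infinite mean.

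**Remark 2.5 (Context and novelty of the results).** For $q=0$ and $q=1$ the fixed points are explicit [SA02]. Redner and Baake [RB04] proved convergence in these two cases, assuming a moment of order larger than one for $q=0$ and an exponential moment for $q=1$. For $0<q<1$ they proved that a fixed point exists for each mean, and they left uniqueness and convergence open. Baake [Ba08] returned to the problem and also raised the question of a Moran model with unequal crossover. One obstacle is that for $0<q<1$ no nontrivial fixed point is reversible [Ba08], so the usual entropy argument does not apply.

Otto, Zheng and Wiehe [OZW22] study a model of random unequal crossover. Adeosun and Pfaffelhuber [AP26] develop the method of [PW22] into a general limit theorem and apply it to copy number models. We claim no novelty for the form of the limit at $q=1$. To our knowledge, uniqueness, convergence and the diffusion limit were all open for every $q\in(0,1)$.

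Several of our tools have a history. Following a discrepancy in a monotone coupling is the second class particle method [Li85]. Rudnicki and Zwoleński [RZ15] used contraction in $W$ to prove stability for mean-preserving inheritance of a continuous trait. Esenturk and Velázquez [EV21] used contraction of tail sums for exchange-driven growth. The weighted norm in Section 3.3 is that of Hairer and Mattingly [HM11]. The new input is Proposition 3.2: the rule (1.1) is monotone, and its discrepancy chain has a geometric drift that is uniform over all populations with bounded mean.

**Remark 2.6 (Extensions).** Theorem 1(a)–(c) and Theorem 2(a), (b) use only Proposition 3.2 and the fact that $T_{k,l}=T_{l,k}$ is a law on $\{0,\dots,k+l\}$ with mean $(k+l)/2$. The proof of Proposition 3.2 applies to
$$T_{k,l}(i)\propto f(\min\{k,l,i,j\})$$
for every positive, nondecreasing, log-concave $f$. These results therefore hold for all such rules and for their finite mixtures. We expect weak selection or amplification to add a drift term to (1.4), but we do not prove this.

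## 3 Proof of Theorem 1

Section 3.1 fixes notation. In Section 3.2 we construct the chain of Remark 2.1 and show that it transports the difference of any two solutions of (1.2). Section 3.3 derives exponential contraction among populations with the same mean. We construct and study the equilibria in Section 3.4, and finish in Section 3.5.

### 3.1 Notation and basics

**Definition 3.1 (Moments, norms, order).** For $p\in\mathcal P$ let $\mu_n(p)=\sum_kk^np_k$. For a finite signed measure $\nu$ on $\mathbb N_0$ and $\alpha\in[0,1]$, let

$$
\bar\nu(k)=\sum_{i>k}\nu_i,\qquad \|\nu\|_\alpha=\sum_{k\ge0}(1+k)^\alpha|\bar\nu(k)| .
$$

We write $p\preceq p'$ if $\bar p\le\bar p'$, and we regard tail sequences as row vectors.

Thus $W(p,p')=\|p-p'\|_0$, and $\|p\|_\alpha$ is finite exactly when $p$ has a finite moment of order $1+\alpha$. Note that $\|\cdot\|_1$ is not the $\ell^1$ norm. We have

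$$
\rho(p)=\sum_k\bar p(k),\qquad \mu_2(p)=\sum_k(2k+1)\bar p(k).
\tag{3.1}
$$

The law $T_{k,l}=T_{l,k}$ is symmetric about $(k+l)/2$, which is therefore its mean. Also $R(\delta_0)=\delta_0$. Since $R$ maps $\mathcal P$ into itself and is $2$-Lipschitz in $\ell^1$, Picard iteration for

$$
p(t)=e^{-t}p+\int_0^te^{-(t-s)}R(p(s))\,ds
\tag{3.2}
$$

shows that the differential equation in (1.2) has a unique solution in $\mathcal P$. We denote it by $S_tp$.

### 3.2 The chain of an extra repeat

For $k,l,i\in\mathbb N_0$ define

$$
Q_l(k,i)=2\big(\bar T_{k+1,l}(i)-\bar T_{k,l}(i)\big).
$$

**Proposition 3.2.** *For all $k,l\in\mathbb N_0$:*

*(a) $Q_l(k,\cdot)$ is a probability measure on $\{0,\dots,k+l\}$;*

*(b) $Q_l(k,0)>0$;*

*(c) $\sum_i i\,Q_l(k,i)\le\frac23k+3l$.*

*Proof.* Put $f(n)=(1+n)q^{-n}$. The ratio $f(n+1)/f(n)$ is at least $1$ and is nonincreasing in $n$. By (1.1), $T_{k,l}$ is proportional to the weights

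$$
w_{k,l}(i)=f(\min\{k,l,i,j\}),\qquad j=k+l-i .
$$

Fix $i\le k+l$ and increase $k$ by one, so that $j$ also increases by one.

- If $i\le k$, then $j\ge l$. The minimum is $\min\{l,i\}$ and does not change.
- If $i>k$, then $j<l$. The minimum is $u=\min\{k,j\}$ and becomes $u+1$.

So $w_{k+1,l}(i)/w_{k,l}(i)$ equals $1$ for $i\le k$ and $f(u+1)/f(u)$ for $i>k$. This ratio is at least $1$. It is nondecreasing in $i$, because $u$ is nonincreasing in $i$. In addition, $w_{k+1,l}$ charges the new point $k+l+1$.

Hence $T_{k+1,l}(i)-T_{k,l}(i)$ changes sign only once, from negative to positive, and so $T_{k,l}\preceq T_{k+1,l}$. Thus $Q_l(k,i)\ge0$. The sum over $i$ is twice the difference of the means, which is $1$. Both tails vanish for $i>k+l$. This proves (a).

The total weight increases strictly, while the weight of $0$ stays the same. Therefore $T_{k+1,l}(0)<T_{k,l}(0)$, which is (b).

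For $k<l$, (c) follows from (a). Let $d=k-l\ge0$, and divide all weights by $f(l)$. They then equal $1$ on $\{l,\dots,k\}$, and they equal $f(l-u)/f(l)\le1$ at distance $u\in\{1,\dots,l\}$ from this set. Their sum $s$ satisfies

$$
d+1\le s\le d+1+2l .
$$

Passing to $k+1$ inserts one more weight $1$ and leaves the weights on $\{0,\dots,k\}$ unchanged. So for $0\le u\le d$,

$$
Q_l(k,l+u)\ge 2(u+1)\Big(\frac1s-\frac1{s+1}\Big).
$$

Since $\sum_{u=0}^d(d-u)(u+1)=d(d+1)(d+2)/6$, part (a) gives

$$
\sum_i(k+l-i)\,Q_l(k,i)\ \ge\ \frac d3\cdot\frac{d+1}{s}\cdot\frac{d+2}{s+1}\ \ge\ \frac d3\Big(1-\frac{4l}{s}\Big)\ \ge\ \frac{d-4l}{3}.
$$

The mean of $Q_l(k,\cdot)$ is therefore at most $k+l-(k-5l)/3\le\frac23k+3l$. ∎

For $r\in\mathcal P$ let $Q[r]=\sum_lr_lQ_l$. This is a stochastic matrix. By telescoping, each of its columns has sum at most $2$.

**Lemma 3.3 (Transport of differences).** *Let $\Phi$ be $R_\gamma$, or $S_t$ with $t>0$. For $p,p'\in\mathcal P$ there is a stochastic matrix $Q$, depending on $p$, $p'$ and $\Phi$, such that*

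$$
\overline{\Phi p}-\overline{\Phi p'}=(\bar p-\bar p')\,Q .
\tag{3.3}
$$

*For $\Phi=R$ one can take $Q=Q[(p+p')/2]$. In particular, $\Phi$ conserves the mean, preserves $\preceq$, and does not increase $W$. If $\rho(p),\rho(p')\le A$, then*

$$
\sum_i i\,Q(k,i)\le\theta k+9A,\qquad Q(k,0)\ge\frac\beta2\min_{l\le2A}Q_l(k,0),
\tag{3.4}
$$

*where $(\theta,\beta)=(1-\gamma/3,\gamma)$ for $R_\gamma$ and $(\theta,\beta)=(e^{-t/3},te^{-t})$ for $S_t$.*

*Proof.* Let $r=(p+p')/2$. Since $T_{k,l}=T_{l,k}$,

$$
R(p)-R(p')=2\sum_{k,l}(p_k-p_k')\,r_l\,T_{k,l}.
$$

Take tails and insert $\bar T_{k,l}(i)=\bar T_{0,l}(i)+\frac12\sum_{n<k}Q_l(n,i)$. The first term drops out, and interchanging the absolutely convergent sums gives (3.3) for $R$. For $R_\gamma$ take $Q=(1-\gamma)I+\gamma Q[r]$.

In continuous time, $D_t=\overline{S_tp}-\overline{S_tp'}$ solves

$$
\dot D_t=D_t\,(Q[r_t]-I),\qquad r_t=(S_tp+S_tp')/2 .
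$$

By the bound on the column sums, this linear equation has a unique solution in $\ell^\infty$. It is $D_t=D_0Q$, with

$$
Q=e^{-t}\sum_{n\ge0}\ \int_{0<t_1<\dots<t_n<t}Q[r_{t_1}]\cdots Q[r_{t_n}]\,dt_1\cdots dt_n .
$$

This matrix is stochastic, which proves (3.3). The claims about $\preceq$ and $W$ follow at once. Conservation of the mean follows from (3.1) by taking $p'=\delta_0$.

Suppose that both means are at most $A$. Then $r$ and all $r_t$ have mean at most $A$, and so they give mass at least $\frac12$ to $[0,2A]$. This yields the second bound in (3.4), where for $S_t$ we keep only the term $n=1$. By Proposition 3.2(c), row $k$ of a product of $n$ of these matrices has mean at most $(2/3)^nk+9A$. Averaging over $n$ gives the first bound. ∎

By Jensen's inequality, (3.3) and (3.4) imply

$$
\|\Phi p-\Phi p'\|_\alpha\le(1+9A)\,\|p-p'\|_\alpha\qquad\text{if }\rho(p),\rho(p')\le A .
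\tag{3.5}
$$

### 3.3 Exponential contraction

**Proposition 3.4.** *Let $A\ge1$, $\alpha\in(0,1]$, and $\Phi=R_\gamma$ or $\Phi=S_1$. There are $C<\infty$ and $\kappa<1$ such that*

$$
\|\Phi^np-\Phi^np'\|_\alpha\le C\kappa^n\|p-p'\|_\alpha
$$

*for all $n\ge0$ and all $p,p'\in\mathcal P$ with $\rho(p)=\rho(p')\le A$. The same bound holds for $S_t$, with $\kappa^t$ in place of $\kappa^n$, for all real $t\ge0$.*

*Proof.* Let $Q$ be as in Lemma 3.3. Put $V(k)=k^\alpha$, $\vartheta=\theta^\alpha<1$ and $a=(9A)^\alpha$. By Jensen's inequality and (3.4),

$$
QV\le\vartheta V+a .
$$

Choose $K$ with $(1-\vartheta)K^\alpha\ge8a$. By (3.4) and Proposition 3.2(b), there is $c\in(0,1)$, independent of $p$ and $p'$, such that $Q(k,0)\ge c$ for all $k\le K$. Set

$$
b=\frac{c}{2a},\qquad U=1+bV,\qquad \widetilde Q(k,i)=Q(k,i)-c\,\mathbf 1_{\{i=0\}} .
$$

For $k\le K$, row $k$ of $\widetilde Q$ is nonnegative, and

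$$
\sum_i|\widetilde Q(k,i)|\,U(i)=1-c+b\,QV(k)\le1-\frac c2+\vartheta bV(k).
$$

For $k>K$ we have $\frac12(1-\vartheta)bV(k)\ge2c$, and hence

$$
\sum_i|\widetilde Q(k,i)|\,U(i)\le1+\frac{3c}2+\vartheta bV(k)\le1-\frac c2+\frac{1+\vartheta}2\,bV(k).
$$

Both bounds are at most $\kappa U(k)$, where $\kappa=\max\{1-c/2,(1+\vartheta)/2\}<1$.

Since the means agree, $D=\bar p-\bar p'$ has sum zero, and so $DQ=D\widetilde Q$. It follows that

$$
\sum_i|DQ(i)|\,U(i)\le\kappa\sum_k|D(k)|\,U(k).
$$

The means are conserved, so this estimate can be iterated. As $U(k)$ is comparable to $(1+k)^\alpha$, the first claim follows. For non-integer times, combine it with (3.5). ∎

### 3.4 The curve of equilibria

**Proposition 3.5.** *For every $m\ge0$ there is a fixed point $\pi_m$ of $R$ with mean $m$ and finite variance $\sigma^2(m)$, with the following properties.*

*(a) Every solution of (1.2) with mean $m$ converges to $\pi_m$ in $W$.*

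*(b) If $m\le m'$, then $\pi_m\preceq\pi_{m'}$, and*

$$
W(\pi_m,\pi_{m'})=m'-m,\qquad \|\pi_{m'}-\pi_m\|_1\le(1+9m')(m'-m).
\tag{3.6}
$$

*(c) The function $\sigma^2$ is locally Lipschitz, vanishes only at $0$, and satisfies $\sigma^2(m)\le C(1+m^2)$.*

*(d) For $q=1$ we have $\sigma^2(m)=m(m+2)/2$. For $q<1$ the function $\sigma^2$ is bounded.*

*Proof.* The set $\{p\in\mathcal P:\rho(p)=m,\ \|p\|_1<\infty\}$ is nonempty and complete for $\|\cdot\|_1$. By (3.5) with $p'=\delta_0$, it is mapped into itself by $R$. By Proposition 3.4, a power of $R$ is a strict contraction on it. Hence $R$ has a fixed point $\pi_m$ in this set. It is also fixed by $R_\gamma$ and $S_t$.

(a) Let $\rho(p)=m$, and let $p^K$ be the image of $p$ under $k\mapsto\min\{k,K\}$. Then $W(p,p^K)=m-\rho(p^K)\to0$ as $K\to\infty$. Mix $p^K$ with $\delta_{\lceil m\rceil+1}$ so as to restore the mean $m$. The weight needed for this tends to $0$. So there are finitely supported $p'$ with mean $m$ that are arbitrarily close to $p$. For these, $W(p'(t),\pi_m)\to0$ by Proposition 3.4. Lemma 3.3 then gives

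$$
\limsup_{t\to\infty}W(p(t),\pi_m)\le W(p,p'),
$$

which proves (a).

(b) The Poisson laws with means $m$ and $m'$ are ordered. By Lemma 3.3 and (a), so are $\pi_m$ and $\pi_{m'}$. Thus $D=\bar\pi_{m'}-\bar\pi_m$ is nonnegative and has sum $m'-m$. Moreover $D=D\,Q[(\pi_m+\pi_{m'})/2]$. Proposition 3.2(c) yields

$$
\sum_kkD(k)\le\frac23\sum_kkD(k)+3m'(m'-m).
$$

The sum is finite, so it is at most $9m'(m'-m)$. This gives (3.6).

(c) The Lipschitz property and the growth bound follow from (3.1), (3.6) and $\pi_0=\delta_0$. Since $T_{k,l}(0)>0$ for all $k,l$, every fixed point charges $0$. So $\sigma^2(m)>0$ for $m>0$.

(d) For $q=1$ we have $c_{k,l}^{-1}=(k+1)(l+1)$. The negative binomial law

$$
\pi_m(k)=(k+1)\Big(\frac2{m+2}\Big)^2\Big(\frac m{m+2}\Big)^k,
\tag{3.7}
$$

found in [SA02], satisfies $\pi_m(k)\pi_m(l)T_{k,l}(i)=\pi_m(i)\pi_m(j)T_{i,j}(k)$. It is therefore a fixed point. It has mean $m$ and variance $m(m+2)/2$, and by (a) it is the one constructed above.

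Let $q<1$ and $d=|k-l|$. Use the normalized weights from the proof of Proposition 3.2(c). There are $d+1$ central weights equal to $1$, and the weight at distance $u$ from them is at most $q^u$. Therefore

$$
\operatorname{Var}(T_{k,l})\le\frac{d(d+2)}{12}+\frac2{d+1}\sum_{u\ge1}q^u\Big(\frac d2+u\Big)^2\le\frac{d^2}{12}+C_q(d+1).
$$

Now draw $k$ and $l$ independently from $\pi_m$, so that $\mathbb E[d^2]=2\sigma^2(m)$. Decomposing the variance of $R(\pi_m)=\pi_m$ gives

$$
\sigma^2(m)=\tfrac12\sigma^2(m)+\mathbb E[\operatorname{Var}(T_{k,l})]\le\tfrac23\sigma^2(m)+C_q\big(\sqrt2\,\sigma(m)+1\big).
$$

This bounds $\sigma(m)$ uniformly in $m$. ∎

### 3.5 Completion of the proof of Theorem 1

Parts (a) and (b) follow from Proposition 3.5, since a fixed point is a constant solution of (1.2).

We turn to (c). If $p$ has a finite moment of order $1+\alpha$, we may assume $\alpha\le1$. Proposition 3.4 with $p'=\pi_m$ then gives exponential convergence.

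For the converse, put $H_p(a)=\sum_k(k-a)^+p_k$ for $a\ge0$. By Jensen's inequality and the superadditivity of $y\mapsto(y-a)^+$ on $[0,\infty)$,

$$
H_{R(p)}(a)\ge\sum_{k,l}p_kp_l\Big(\frac{k+l}2-a\Big)^+\ge2\sum_kp_k\Big(\frac k2-a\Big)^+=H_p(2a).
$$

Since $H_p$ is nonincreasing, in discrete time we get $H_{p(n)}(a)\ge H_p(2^na)$. In continuous time, iterating (3.2) gives $H_{p(n)}(a)\ge\mathbb E[H_p(2^Ja)]$, where $J$ is Poisson with mean $n$. As $\mathbb P(J\le2n)\ge\frac12$, in both cases

$$
H_{p(n)}(a)\ge\tfrac12H_p(4^na).
$$

Take $a=2^n$. Since $k\mapsto(k-a)^+$ is $1$-Lipschitz and bounded by $k^2/a$,

$$
\tfrac12H_p(8^n)\le W(p(n),\pi_m)+2^{-n}\mu_2(\pi_m).
$$

If the convergence is exponentially fast, it follows that $H_p(a)=O(a^{-\alpha})$ for some $\alpha>0$. Then all moments of $p$ of order less than $1+\alpha$ are finite.

For (d), let $p^K\preceq p$ be the truncation used above, and let $m_K$ be its mean. By Lemma 3.3 and part (b), for every $n$,

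$$
\limsup_{t\to\infty}\sum_{k\le n}p_k(t)\le\pi_{m_K}(\{0,\dots,n\}).
$$

As $K\to\infty$ we have $m_K\to\infty$. The right side then tends to $0$, by (3.7) if $q=1$, and by Proposition 3.5(d) and Chebyshev's inequality if $q<1$. ∎

## 4 Proof of Theorem 2

In Section 4.1 we split $X^N$ into a fast drift and a martingale, and we show that the martingale hardly moves during the relaxation time of the drift. Section 4.2 combines this with Proposition 3.4 to keep $X^N$ near the equilibria. Section 4.3 identifies the limit of $Z^N$. In these three sections we assume that

$$
\text{all }X_0^N\text{ are supported by one finite set }\{0,\dots,K\}.
\tag{4.1}
$$

Section 4.4 removes this assumption and treats the time of loss. We fix $t_0<\infty$. Constants $C$ may change from line to line but do not depend on $N$.

### 4.1 Drift and martingale part of $X^N$

The number of events up to time $t$ is Poisson, and the largest type at most doubles at each event. So for fixed $N$ the largest type up to time $t$ has finite moments of all orders. This justifies the uses of Dynkin's formula below.

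Put $\lambda_N=N\gamma_N/2$, so that $\lambda_N\to\infty$. By (1.3),

$$
X_t^N=X_0^N+\lambda_N\int_0^t\big(R(X_s^N)-X_s^N\big)\,ds+M_t^N .
\tag{4.2}
$$

For $\varphi$ of polynomial growth, $\sum_k\varphi(k)M^N_t(k)$ is a martingale with predictable quadratic variation

$$
\frac12\int_0^t\sum_{n,i}X_s^N(n)\,R_{\gamma_N}(X_s^N)_i\,\big(\varphi(i)-\varphi(n)\big)^2\,ds .
\tag{4.3}
$$

Since $R$ conserves the mean, the fast drift vanishes for $\varphi(k)=k$. Thus $Z^N$ is a martingale, and

$$
\langle Z^N\rangle_t=\int_0^tv_N(X_s^N)\,ds,\qquad v_N(x)=\tfrac12\operatorname{Var}(x)+\tfrac12\operatorname{Var}(R_{\gamma_N}(x)).
\tag{4.4}
$$

These facts do not require (4.1).

**Lemma 4.1 (Fifth moments).** *Under (4.1), $\sup_N\sup_{t\le t_0}\mathbb E[\mu_5(X_t^N)]<\infty$.*

*Proof.* The linear functional $\Psi(x)=\sum_kk^4\bar x(k)$ satisfies $\Psi\le\mu_5\le C(\Psi+\rho)$. By Proposition 3.2(a) and (c),

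$$
\sum_ii^4Q_l(k,i)\le(k+l)^3\big(\tfrac23k+3l\big)\le\tfrac23k^4+C(k^3l+l^4).
$$

By Lemma 3.3, $\overline{R(x)}=\bar x\,Q[(x+\delta_0)/2]$. Using $\mu_4\le\mu_5^{4/5}$ and Young's inequality, we get

$$
\Psi(R(x))\le\tfrac23\Psi(x)+C\rho(x)\mu_4(x)\le\tfrac34\Psi(x)+C\big(1+\rho(x)^5\big).
$$

Let $y(t)=\mathbb E[\Psi(X_t^N)]$ and $u(t)=\mathbb E[(Z_t^N)^5]$. Then (4.2) gives

$$
y'\le\lambda_N\big(-\tfrac14y+C(1+u)\big).
$$

The function $u$ is nondecreasing, because $Z^N$ is a nonnegative martingale. Since $y(0)$ is bounded, it follows that $y(t)\le C(1+u(t))$, with $C$ independent of $\lambda_N$.

For $a\ge0$ and $a+\delta\ge0$ we have $(a+\delta)^5-a^5-5a^4\delta\le C(a^3\delta^2+|\delta|^5)$. Apply this to the jumps $\delta=(i-n)/N$ of $Z^N$. The linear terms cancel. Since $\mu_j(R(x))\le2^j\mu_j(x)$ and $\rho^3\mu_2\le\mu_5$, we obtain

$$
u'(t)\le C\,\mathbb E[\mu_5(X_t^N)]\le C\big(1+y(t)+u(t)\big)\le C\big(1+u(t)\big).
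$$

Gronwall's inequality bounds $u$, and hence $y$. ∎

**Lemma 4.2 (Oscillation of the martingale part).** *Assume (4.1), and let $h_N>0$ tend to $0$. Then*

$$
\eta_N:=\sup\big\{\|M_t^N-M_s^N\|_1:\ s,t\le t_0,\ |t-s|\le h_N\big\}\to0\quad\text{in }L^1 .
$$

*Proof.* Take $\varphi=\mathbf 1_{(k,\infty)}$ in (4.3). Then $(\varphi(i)-\varphi(n))^2\le\varphi(i)+\varphi(n)$. Lemma 4.1 and the inequalities of Markov and Doob give

$$
\mathbb E\Big[\sup_{t\le t_0}|\bar M_t^N(k)|\Big]\le C(1+k)^{-5/2}.
$$

This bound is summable against the weight $1+k$. So it suffices to treat each $k$ separately.

The martingale $\bar M^N(k)$ has finite variation and jumps of size at most $1/N$. Its quadratic variation over an interval of length $h_N$ is thus at most $N^{-2}$ times a Poisson variable with mean $N^2h_N/2$. By the Burkholder–Davis–Gundy inequality, its oscillation over such an interval has fourth moment at most $C(h_N^2+h_NN^{-2})$. The sum of these bounds over $\lceil t_0/h_N\rceil$ consecutive intervals tends to $0$. ∎

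### 4.2 Staying close to the equilibria

Write $\Delta(x)=\|x-\pi_{\rho(x)}\|_1$.

**Proposition 4.3.** *Under (4.1), for every $\varepsilon\in(0,t_0)$,*

$$
\sup_{\varepsilon\le t\le t_0}\Delta(X_t^N)\to0\qquad\text{and}\qquad\int_0^{t_0}\Delta(X_t^N)\,dt\to0\qquad\text{in probability}.
$$

*Proof.* By Doob's inequality, the event $\{\sup_tZ_t^N\le A\}$ has probability at least $1-K/A$. It is therefore enough to argue on this event, for a fixed $A\ge1$.

By Proposition 3.4 there are $C$ and $L>0$ such that, whenever $\rho(x)\le A$,

$$
\|S_ux-\pi_{\rho(x)}\|_1\le C\Delta(x)\quad(u\ge0),\qquad \|S_Lx-\pi_{\rho(x)}\|_1\le\tfrac12\Delta(x).
$$

Let $h_N=L/\lambda_N$, and let $\eta_N$ be as in Lemma 4.2. Take $0\le s\le h_N$ and $t+s\le t_0$. Compare (4.2) with the equation for $s\mapsto S_{\lambda_Ns}X_t^N$. By (3.5) and Gronwall's inequality,

$$
\|X_{t+s}^N-S_{\lambda_Ns}X_t^N\|_1\le e^{(2+9A)L}\,\eta_N .
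$$

We also have $|Z_{t+s}^N-Z_t^N|\le\eta_N$, by (3.1) and (4.2). So (3.6) gives

$$
\|\pi_{Z_{t+s}^N}-\pi_{Z_t^N}\|_1\le(1+9A)\,\eta_N .
$$

The triangle inequality now yields

$$
\Delta(X_{t+s}^N)\le C\Delta(X_t^N)+C\eta_N ,
$$

and for $s=h_N$ the first constant can be replaced by $\frac12$. By (4.1), $\Delta(X_0^N)$ is bounded. Iterating, we obtain

$$
\Delta(X_t^N)\le C\,2^{-t/h_N}+C\eta_N,\qquad t\le t_0 .
$$

Since $h_N\to0$, both claims follow from Lemma 4.2. ∎

### 4.3 Convergence of $Z^N$

Extend $\sigma$ by $0$ to the negative half-line. By Proposition 3.5(c), $\sigma$ is locally Hölder continuous of order $\frac12$ and grows at most linearly. So (1.4) has a non-exploding solution, which is pathwise unique by the criterion of Yamada and Watanabe [YW71]. In particular, $0$ is absorbing and the martingale problem is well posed.

We use the following special case of [EK86, Theorem 7.4.1]. Let $\sigma^2$ be continuous, and let the martingale problem for $\frac12\sigma^2\,d^2/dz^2$ be well posed. Let $Z^N$ be square integrable martingales with $Z_0^N\to z$ and with $\langle Z^N\rangle$ continuous. Suppose that, for each $t_0$,

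$$
\mathbb E\Big[\sup_{t\le t_0}|Z_t^N-Z_{t-}^N|^2\Big]\to0,\qquad
\sup_{t\le t_0}\Big|\langle Z^N\rangle_t-\int_0^t\sigma^2(Z_s^N)\,ds\Big|\to0\ \text{ in probability}.
\tag{4.5}
$$

Then $Z^N$ converges in distribution to the solution of (1.4).

**Proposition 4.4.** *Under (4.1), $Z^N\Rightarrow Z$.*

*Proof.* By (1.3) and Lemma 4.1, the expected sum of the fourth powers of the jumps of $Z^N$ up to time $t_0$ is at most $CN^{-2}$. This gives the first condition in (4.5).

The laws $x$, $R_{\gamma_N}(x)$ and $\pi_{\rho(x)}$ have the same mean. So (3.1) and (3.5) imply

$$
|v_N(x)-\sigma^2(\rho(x))|\le(2+9A)\,\Delta(x)\qquad\text{if }\rho(x)\le A .
$$

The second condition follows from (4.4), Proposition 4.3 and Doob's inequality. ∎

### 4.4 Completion of the proof of Theorem 2

We no longer assume (4.1).

*Parts (a) and (b).* Construct a second population $X^{N,K}$, with mean $Z^{N,K}$, by replacing each initial type $k$ by $\min\{k,K\}$. In both populations use the same event times, the same three arrays, and the same choice between copying and crossover. Generate the two crossover products by applying their quantile functions to one uniform variable.

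By Proposition 3.2(a), $T_{k,l}$ is stochastically increasing in both indices. So each array of the second population remains at most as long as its counterpart in the first. Consequently

$$
W(X_t^N,X_t^{N,K})=Z_t^N-Z_t^{N,K}
$$

is a nonnegative martingale. Its initial value tends to $z-z_K$, where $z_K=\rho(p^K)\uparrow z$. By Doob's inequality, for $\delta>0$,

$$
\limsup_{N\to\infty}\mathbb P\Big(\sup_t\,(Z_t^N-Z_t^{N,K})>\delta\Big)\le\frac{z-z_K}{\delta}.
\tag{4.6}
$$

The same bound holds for the solutions of (1.4) that start from $z$ and $z_K$ and are driven by one Brownian motion. Indeed, by pathwise uniqueness their difference is a nonnegative local martingale. Apply Proposition 4.4 to $Z^{N,K}$ and then let $K\to\infty$. This proves (a).

By (3.6),

$$
W\big(X_t^N,\pi_{Z_t^N}\big)\le\Delta(X_t^{N,K})+2\,(Z_t^N-Z_t^{N,K}).
$$

So (b) follows from Proposition 4.3 and (4.6).

*Part (c).* We first show that a population with a small mean loses its repeats quickly, uniformly in $N$. Let $g(y)=y(1-\log y)$ on $(0,1]$, with $g(0)=0$ and $g(y)=1$ for $y\ge1$. This function is concave and nondecreasing.

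Let $G^N$ be the generator of $X^N$, and let $x$ be a state with $y=\rho(x)\in(0,\frac12]$. Since $G^N\rho=0$,

$$
G^N(g\circ\rho)(x)=\frac{N^2}2\sum_{n,i}x_nR_{\gamma_N}(x)_i\Big[g\Big(y+\frac{i-n}N\Big)-g(y)-g'(y)\frac{i-n}N\Big].
$$

Every bracket is nonpositive. For $i=0$ it is at most $-n^2/(2yN^2)$, because $g''\le-1/y$ on $(0,y]$. Moreover $R_{\gamma_N}(x)_0\ge1-y\ge\frac12$ and $\mu_2(x)\ge y$. Hence

$$
G^N(g\circ\rho)(x)\le-\tfrac18 .
$$

By Dynkin's formula, the expected exit time of $Z^N$ from $(0,\frac12]$ is at most $8g(y)$. The probability of leaving upwards is at most $2y$. The Markov property at time $t$ thus gives, for $\varepsilon>0$ and $\delta\in(0,\frac12]$,

$$
\mathbb P(\tau_N\le t+\varepsilon)\ge\mathbb P(Z_t^N<\delta)-\frac{8g(\delta)}\varepsilon-2\delta .
$$

Now $\{\tau_N\le t\}=\{Z_t^N=0\}$, and $Z_t^N\Rightarrow Z_t$ for every $t$ by (a). The portmanteau theorem yields

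$$
\limsup_N\mathbb P(\tau_N\le t)\le\mathbb P(\tau\le t),\qquad
\liminf_N\mathbb P(\tau_N\le t+\varepsilon)\ge\mathbb P(Z_t<\delta)-\frac{8g(\delta)}\varepsilon-2\delta .
\tag{4.7}
$$

Letting $\delta\to0$, we see that $\liminf_N\mathbb P(\tau_N\le t+\varepsilon)\ge\mathbb P(\tau\le t)$. Together with the first bound, this shows $\tau_N\Rightarrow\tau$ in $[0,\infty]$.

The nonnegative continuous local martingale $Z$ converges almost surely, so $\int_0^\infty\sigma^2(Z_t)\,dt<\infty$. By Proposition 3.5(c) its limit must be $0$. Combine the two bounds in (4.7) with $\varepsilon=1$, and let $t\to\infty$. This gives

$$
\mathbb P(\tau<\infty)\ge1-8g(\delta)-2\delta
$$

for every $\delta\in(0,\frac12]$. Hence $\tau$ is finite almost surely.

For $q=1$, the Green function formula for a diffusion in natural scale and Proposition 3.5(d) give

$$
\mathbb E[\tau]=2\int_0^\infty\frac{\min\{y,z\}}{\sigma^2(y)}\,dy=4\log\Big(1+\frac z2\Big)+2z\log\Big(1+\frac2z\Big).
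$$

For $q<1$, Proposition 3.5(d) gives $\langle Z\rangle_t\le Ct$. Write $Z$ as a time-changed Brownian motion. Then $\mathbb P(\tau>t)$ is at least the probability that a Brownian motion started in $z$ stays positive up to time $Ct$. For $t\ge1$ this probability is at least $ct^{-1/2}$. ∎
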